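\documentclass[a4paper]{article}

\usepackage[margin=3.4cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,stmaryrd}

\title{Extensional Partial Set Theory is Consistent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\BZFC}{\mathrm{BZFC}}
\newcommand{\PZFC}{\mathrm{PZFC}}
\newcommand{\BS}{\mathrm{BS4}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\NScons}{\mathrm{NS}_{\mathrm{cons}}}
\newcommand{\NScomp}{\mathrm{NS}_{\mathrm{comp}}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\no}{{\sim}}
\newcommand{\till}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cl}{\operatorname{cl}}
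\newcommand{\df}{\operatorname{def}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\Two}{\mathbf{2}}
\newcommand{\Tn}{\mathbf{3}_{\nn}}
\newcommand{\Tb}{\mathbf{3}_{\bb}}
\newcommand{\Four}{\mathbf{4}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LT}{\mathcal{L}_T}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\cp}{\mathrel{\uparrow}}

\begin{document}
\maketitle

\begin{abstract}
We prove that naive comprehension in Kleene's three-valued logic, with equality allowed in the defining formulas, is consistent with the axiom of extensionality. This gives a positive answer to the consistency problem of extensional partial set theory, stated by Hinnion and Libert. The defining formulas may even use a two-valued identity predicate.

The result follows from a general theorem on monotone many-valued languages: every extensional structure has an extensional end extension satisfying naive comprehension. The theorem also covers the paraconsistent and the four-valued case, as well as classical positive comprehension with both $=$ and $\neq$. In particular, the universe of $\ZFC$, or of the theory $\BZFC$ of Khomskii and Oddsson, can be conservatively made into a classical set of an extensional naive universe.

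Finally, we show that the language in the general theorem cannot be enlarged by any further truth-functional connective.
\end{abstract}

\medskip\noindent\textbf{MSC2020 Classification:} 03E70, 03E35, 03B50, 03B53

\medskip\noindent\textbf{Keywords:} Partial set theory; naive comprehension; extensionality; paracomplete and paraconsistent set theory; positive set theory

\section{Introduction}

The naive conception of a set consists of two principles. \emph{Comprehension} says that every condition determines a set, and \emph{extensionality} says that a set is determined by its members. Russell's argument breaks down once a membership statement may be neither true nor false. Do the two principles then become compatible?

\bigskip
The question needs a qualification, since Curry's paradox prevents a well-behaved implication from occurring in the conditions. For Khomskii and Oddsson \cite{KO} this is a reason to leave naive comprehension behind. Their theory $\BZFC$, formulated in the four-valued logic $\BS$, has incomplete and inconsistent sets but follows the iterative conception, so it has no universal set and no Russell set. Another response is to keep implication for stating axioms and for reasoning, and to ask for comprehension for all conditions written with $\in$, $=$, negation, conjunction, disjunction and the quantifiers. When truth-value gaps are allowed and true contradictions are not, this is \emph{partial set theory}.

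Its difficulty lies in the interaction of equality with extensionality. Gilmore \cite{Gilmore} obtained a model without extensionality by an inductive construction, and showed that his system, which has abstraction terms, refutes extensionality. Brady \cite{Brady} obtained extensionality for conditions not mentioning equality; see also \cite{Hinnion,HL03}. Such conditions do not even provide singletons. If abstraction terms are replaced by the usual existential axioms, Gilmore's refutation no longer applies. Topological models then reconcile equality with extensionality in classical positive set theory \cite{FH}, and in the paraconsistent case, as shown in the work of Hinnion \cite{Hinnion}, Libert \cite{Libert} and Esser \cite{Esser}. The paracomplete case resisted these methods. Hinnion and Libert \cite{HL08} stated it as the \emph{consistency problem of extensional partial set theory} and proved two partial results. To our knowledge it has remained open.

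\bigskip
We solve this problem by constructing, in $\ZFC$, a universe with the following features:
\begin{enumerate}
\item Every implication-free condition determines a set. The condition may contain parameters, equality, and even two-valued identity.
\item Extensionality holds, in exactly the form it has in $\BZFC$.
\item No statement is both true and false.
\item Any model of $\ZFC$, given in advance, occurs as a transitive classical set.
\end{enumerate}

The construction uses little about the truth values. Our main result, Theorem \ref{main}, applies to the monotone language over any finite coherent ordering of truth values, and end-extends any extensional structure. In the paraconsistent and four-valued cases, what this adds to the topological models is two-valued identity and the arbitrary ground structure. It follows that one need not choose between $\BZFC$ and naive comprehension for implication-free conditions: the two can be combined, and the combination proves nothing new about the sets of $\BZFC$ (Theorem \ref{conservative}). In the two-valued case we obtain the consistency of extensionality with positive comprehension in which $x\neq y$ counts as positive (Corollary \ref{positive}). We know of no earlier proof of this either.

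\bigskip
The method is as follows. We start from a large, non-extensional model of the kind introduced by Gilmore and Kripke \cite{Gilmore,Kripke}. Identifying its coextensive elements would change the truth values of formulas containing equality, so we select an extensional elementary substructure instead. When a quantifier demands a witness that would repeat a set already selected, we perturb the witness, once upwards and once downwards. By monotonicity the two perturbed sets together do the work of the original. Some sets leave too little room for perturbation, and we have to show that these can be listed before the construction begins.

The idea of removing a repetition by altering the offending set comes from Friedberg's enumeration of the computably enumerable sets without repetition \cite{Friedberg}. His construction does not carry over to inductive definitions: Owings \cite{Owings} showed that the $\Pi^1_1$ sets have no $\Pi^1_1$ enumeration without repetition. Our selection is not effective.

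\bigskip
Sections \ref{logic} and \ref{theory} introduce the logic and the axioms, and state the main theorem. Its proof occupies Sections \ref{names}--\ref{model}. Section \ref{consequences} contains the consistency and conservativity results, and Section \ref{limits} shows that several natural strengthenings of comprehension are impossible. The meta-theory is classical $\ZFC$ throughout.

\section{The Logic}\label{logic}

\subsection{Syntax and semantics}

We recall the semantics of $\BS$ for the language of set theory; see \cite{SO} and \cite[Section 2]{KO}, which also give a complete calculus. A \emph{T/F-model} is a non-empty set with relations $\in^+,\in^-$ and a symmetric relation $=^-$. The formula $a\in b$ is true iff $a\in^+b$, and false iff $a\in^-b$. The formula $a=b$ is true iff $a$ and $b$ are identical, and false iff $a=^-b$.

The negation $\no$ exchanges truth and falsity. A conjunction is true iff both conjuncts are true, and false iff one of them is false. Disjunction is dual, and $\forall,\exists$ behave as conjunction and disjunction over the domain. The constant $\bot$ is false and not true. The implication $\varphi\to\psi$ is true unless $\varphi$ is true and $\psi$ is not, and it is false iff $\varphi$ is true and $\psi$ is false. We read $\varphi\leftrightarrow\psi$ as $(\varphi\to\psi)\land(\psi\to\varphi)$.

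There are thus four truth values: $1$ (only true), $0$ (only false), $\bb$ (both) and $\nn$ (neither). We write $\Gamma\vdash\sigma$ if $\sigma$ is true in every T/F-model in which all of $\Gamma$ is true. A theory is \emph{non-trivial} if it has a model. We use $x\notin y$ and $x\neq y$ for the $\no$-negations of the atomic formulas, and the following abbreviations:
\begin{itemize}
\item $\varphi\Leftrightarrow\psi$ is $(\varphi\leftrightarrow\psi)\land(\no\varphi\leftrightarrow\no\psi)$. It is true iff $\varphi$ and $\psi$ have the same value.
\item $\lnot\varphi$ is $\varphi\to\bot$. It has value $0$ if $\varphi$ is true, and value $1$ otherwise.
\item $x\doteq y$ is $\no\lnot(x=y)$. This is two-valued identity.
\end{itemize}

\subsection{Monotone languages}

\begin{Def}\label{space}
In a partial order $(T,\sq)$, two elements are \emph{compatible}, written $u\cp v$, if they have a common upper bound. A \emph{value space} is a finite partial order with at least two elements, a least element $*$ and a distinguished element $0$, in which every pairwise compatible subset has an upper bound.
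\end{Def}

The last requirement is the coherence condition familiar from fixed-point theories of truth \cite{Visser}. Note that $*$ is not maximal, and that compatible maximal elements are equal. Our examples are:
\begin{itemize}
\item $\Four=\{1,\bb,\nn,0\}$, with $\nn$ least, $\bb$ greatest, and $0,1$ incomparable;
\item $\Tn=\{1,\nn,0\}$, with $\nn$ least and $0,1$ incomparable;
\item $\Tb=\{1,\bb,0\}$, with $\bb$ least and $0,1$ incomparable;
\item $\Two=\{0,1\}$, with $0\sq1$.
\end{itemize}
The operations $\land$ and $\lor$ are monotone on all four, and $\no$ is monotone on the first three.

\begin{Def}
The \emph{monotone language} $\LT$ of a value space $T$ has
\begin{itemize}
\item atomic formulas $x\in y$, and $I_{u,v}(x,y)$ for all $u,v\in T$;
\item a connective for every monotone function $T^k\to T$, where $k\geq0$;
\item a quantifier $Q$ for every monotone, associative, commutative and idempotent binary operation on $T$.
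\end{itemize}
For non-empty $X\subseteq T$, let $QX$ be the product of the elements of $X$ under that operation.

A \emph{$T$-structure} is a set $M$ with a function $E:M\times M\to T$. If $M$ is non-empty, formulas receive values as follows: $\val{a\in b}_E=E(a,b)$; the value of $I_{u,v}(a,b)$ is $u$ if $a=b$, and $v$ otherwise; connectives act by their functions; and
$$\val{Qx\,\varphi(x)}_E=Q\{\val{\varphi(a)}_E:a\in M\}.$$
The function $E(\cdot,b)$ is the \emph{extension} of $b$. The structure is \emph{extensional} if distinct elements have distinct extensions.
\end{Def}

The language $\LT$ is countable. In our examples it contains $\forall$ and $\exists$, which come from $\land$ and $\lor$.

\begin{Lem}\label{quant}
Let $R$ be $\sq$ or $\cp$, and let $X,Y\subseteq T$ be non-empty. Suppose that for every $u\in X$ there is $v\in Y$ with $u\mathrel{R}v$, and for every $v\in Y$ there is $u\in X$ with $u\mathrel{R}v$. Then $QX\mathrel{R}QY$.
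\end{Lem}

\begin{proof}
Monotone functions of any number of arguments preserve both $\sq$ and $\cp$. Write $X=\{u_1,\dots,u_k\}$ and $Y=\{v_1,\dots,v_k\}$, with repetitions, so that $u_i\mathrel{R}v_i$ for all $i$. Repetitions do not affect the products.
\end{proof}

A family $\F$ of partial injections from a set $N$ to itself is a \emph{back-and-forth family} if, for all $f\in\F$ and $a\in N$, some extension of $f$ in $\F$ has $a$ in its domain and some extension of $f$ in $\F$ has $a$ in its range.

\begin{Lem}\label{baf}
Let $R$ be $\sq$ or $\cp$, let $E,E':N\times N\to T$, and let $\F$ be a back-and-forth family. Suppose $E(a,b)\mathrel{R}E'(fa,fb)$ for all $f\in\F$ and $a,b\in\dom f$. Then
$$\val{\varphi(\bar a)}_E\mathrel{R}\val{\varphi(f\bar a)}_{E'}$$
for all $\varphi\in\LT$, $f\in\F$ and $\bar a$ in $\dom f$.
\end{Lem}

\begin{proof}
Induction on $\varphi$. The case of $I_{u,v}$ holds because $f$ is injective and $R$ is reflexive. Connectives preserve $R$. For a quantifier, the back-and-forth property and the induction hypothesis give the assumption of Lemma \ref{quant}.
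\end{proof}

Taking $\F=\{\mathrm{id}_N\}$, we see that $\val{\varphi(\bar a)}_E$ is monotone in $E$.

\section{The theory $\NS$}\label{theory}

The first axiom is taken from $\BZFC$ \cite[Section 4.1]{KO}:
$$\textbf{Extensionality:}\qquad \forall x\forall y\,\bigl(x=y\Leftrightarrow\forall z\,(z\in x\Leftrightarrow z\in y)\bigr).$$
Its truth part says that sets with the same positive and negative members are identical. Its falsity part says that $x\neq y$ is true exactly when
$$\Delta(x,y)\;:=\;\exists z\,\bigl((z\in x\land z\notin y)\lor(z\in y\land z\notin x)\bigr)$$
is true. So the T/F-models of this axiom are just the non-empty extensional $\Four$-structures, with $=^-$ defined by $\Delta$. We identify the two, and regard $\Tn$- and $\Tb$-structures as special $\Four$-structures.

Call a formula \emph{simple} if it is built from $x\in y$, $x=y$, $x\doteq y$ and $\bot$ by means of $\no,\land,\lor,\forall,\exists$. For each simple $\varphi$ in which $y$ is not free we adopt
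$$\textbf{Naive Comprehension:}\qquad\forall\bar p\,\exists y\,\forall x\,\bigl(x\in y\Leftrightarrow\varphi(x,\bar p)\bigr).$$

\begin{Def}
$\NS$ consists of Extensionality and Naive Comprehension. Further,
\begin{align*}
\NScons&:=\NS+\forall x\forall y\,\lnot(x\in y\land x\notin y),\\
\NScomp&:=\NS+\forall x\forall y\,(x\in y\lor x\notin y).
\end{align*}
\end{Def}

The theory $\NScons$ is extensional partial set theory, strengthened by the admission of $\doteq$. Its models are $\Tn$-structures, on which simple formulas are evaluated by the strong Kleene tables. Read as a classical theory of $\in^+$ and $\in^-$, it is consistent iff it is non-trivial in the above sense.

\begin{Lem}\label{translate}
Let $T$ be $\Four$, $\Tn$ or $\Tb$. For every simple formula there is a formula of $\LT$ which has the same values in all non-empty extensional $T$-structures.
\end{Lem}

\begin{proof}
The formula $x\doteq y$ is $I_{1,0}(x,y)$, and $\Delta$ belongs to $\LT$. Only $x=y$ needs attention.

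For $\Four$, use $g(x\doteq y,\Delta(x,y))$, where $g(u,v)$ is true iff $u$ is true, and false iff $v$ is true. This function is monotone.

For $\Tn$, use $x\doteq y\lor\no\Delta(x,y)$. This works because $\Delta(a,a)$ is never true, while $\Delta(a,b)$ can be false only if $a$ and $b$ have the same two-valued extension, and so are identical.

For $\Tb$, use $x\doteq y\land\no\Delta(x,y)$. Here $\Delta(a,a)$ is always false, and $\Delta(a,b)$ is true whenever the extensions of $a$ and $b$ differ.
\end{proof}

\begin{Remark}
The usual compact models are unavailable for $\NScons$. In any model of it, let $a_0=\{x:\bot\}$ and $a_{k+1}=\{x:x=a_k\}$. Then $a_0=^-a_{k+1}$ for all $k$, and $a_j=^-a_k$ implies $a_{j+1}=^-a_{k+1}$. So $a_j=^-a_k$ whenever $j$ and $k$ are distinct. If $\in^+$ and $\in^-$ were closed in some compact Hausdorff topology, then $=^-$ would be closed too. A cluster point $a$ of the sequence would satisfy $a=^-a$, and would be an inconsistent set.
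\end{Remark}

We can now state the main result.

\begin{Thm}\label{main}
Let $T$ be a value space, $(A,E_A)$ an extensional $T$-structure, possibly empty, and $\lambda$ an infinite cardinal. There is a non-empty extensional $T$-structure $(M,E)$ with the following properties.
\begin{enumerate}
\item \emph{(End extension.)} $A\subseteq M$, the function $E$ extends $E_A$, and $E(x,a)=0$ whenever $a\in A$ and $x\in M\setminus A$.
\item \emph{(Comprehension.)} For every $\varphi(x,\bar y)\in\LT$ and $\bar p$ in $M$, there is $b\in M$ such that $E(x,b)=\val{\varphi(x,\bar p)}_E$ for all $x\in M$.
\item \emph{(Small sets.)} Every function $M\to T$ which is $0$ outside a set of size at most $\lambda$ is the extension of an element of $M$.
\end{enumerate}
\end{Thm}

\section{A non-extensional model}\label{names}

Fix $T$, $A$ and $\lambda$ as in Theorem \ref{main}, and put $\kappa=2^{\max(\lambda,|A|)}$. Then $\kappa^\lambda=\kappa$ and $\lambda^+\leq\kappa$. For a function $F$ with values in $T$, let
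$$\df(F)=\{x:F(x)\neq*\},\qquad\gap(F)=\{x:F(x)\text{ is not maximal}\}.$$
These are the points at which $F$ can be lowered and raised, respectively. Call $F$ \emph{flexible} if both sets have size at least $\kappa$.

A set will be described by a rule together with a table of exceptions. The constant rules are in the spirit of Church's models with a universal set \cite{Church}.

\begin{Def}
Let $X$ be a set. Below, $o$ is a function into $T$ whose domain is a subset of $X$ of size at most $\kappa$.
\begin{itemize}
\item A \emph{rigid description} over $X$ is a pair $(d,o)$, with $d\in T\setminus\ran o$, such that either $d=*$ and $|\dom o|<\kappa$, or $d$ is maximal and $|\gap(o)|<\kappa$.
\item A \emph{flexible description} over $X$ is a triple $(\varphi,\bar p,o)$, where $\varphi(x,\bar y)\in\LT$, $\bar p$ is a tuple from $X$ matching $\bar y$, and $o$ is flexible.
\end{itemize}
To $a\in A$ we assign the description $(0,o_a)$, where $o_a$ is the restriction of $E_A(\cdot,a)$ to the points at which it is not $0$. This description may or may not be rigid.
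\end{Def}

Let $N_0=A$. Obtain $N_{\xi+1}$ from $N_\xi$ by adding one new object for each rigid or flexible description over $N_\xi$ that does not yet belong to an element of $N_\xi$. Take unions at limits, and let $N=N_{\kappa^+}$. The elements of $N$ are \emph{names}. Those in $A$ are \emph{ground} names, and the others are \emph{rigid} or \emph{flexible} according to their descriptions. The \emph{rank} of a name is the stage at which it appears.

Since $\kappa^+$ is regular, every rigid or flexible description over $N$ belongs to a name. Distinct names have distinct descriptions; for ground names this is the extensionality of $A$.

We have $|N|>\kappa$. Otherwise, fix a maximal $m\in T$. Each function $N\to\{*,m\}$ is flexible, or is constant outside a set of size less than $\kappa$. It can therefore be recorded in a description, and there would be $2^{|N|}$ names.

The \emph{constituents} of a name are the elements of $\dom o$ and, for a flexible name, the entries of $\bar p$. Unless the name is a ground name, they have smaller rank.

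\begin{Def}
A set $S\subseteq N$ is \emph{closed} if $|S|\leq\kappa$, $A\subseteq S$, and $S$ contains the constituents of its elements.
\end{Def}

Every subset of $N$ of size at most $\kappa$ is contained in a closed set. We write $\cl(t)$ for the least closed set containing the name $t$.

Now define $E_\alpha:N\times N\to T$ by recursion. Let $E_0$ be constantly $*$. If $t$ has description $(d,o)$ or $(\varphi,\bar p,o)$, put
\begin{equation}\label{rec}
E_{\alpha+1}(x,t)=\begin{cases}
o(x)&\text{if }x\in\dom o,\\
d&\text{if }x\notin\dom o\text{ and the description is }(d,o),\\
\val{\varphi(x,\bar p)}_{E_\alpha}&\text{if }x\notin\dom o\text{ and the description is }(\varphi,\bar p,o).
\end{cases}
\end{equation}
The right-hand side is monotone in $E_\alpha$, so the sequence increases pointwise. As $T$ is finite, at a limit stage we can take the eventual value at each point. The sequence stabilises at a function $E$, which satisfies \eqref{rec} with $E$ on both sides. From now on, $\val{\varphi}$ denotes the value in $(N,E)$.

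\begin{Def}
A set $S$ is \emph{separated} if it is closed and, for all distinct $a,b\in S$, there is $x\in S$ with $E(x,a)\neq E(x,b)$.
\end{Def}

The set $A$ is separated. So is the union of any non-empty chain of at most $\kappa$ separated sets.

\begin{Lem}\label{add}
Let $S$ be separated, and let $t\notin S$ be a name whose constituents lie in $S$. Then $S\cup\{t\}$ is separated in each of the following cases:
\begin{enumerate}
\item $E(\cdot,t)\till S\neq E(\cdot,b)\till S$ for every $b\in S$;
\item $t$ is rigid.
\end{enumerate}
\end{Lem}

\begin{proof}
The first case is immediate. Let $t$ be rigid with description $(d,o)$, and let $b\in S$.

If $b$ is flexible, then $E(\cdot,b)\till S$ extends the table of $b$ and is therefore flexible. No restriction of $E(\cdot,t)$ is flexible, so a point of $S$ distinguishes $t$ from $b$.

Otherwise $b$ has a description $(d',o')$. If $d=d'$, then $o\neq o'$. Neither table takes the value $d$, so the two extensions differ at a point of $\dom o\cup\dom o'\subseteq S$. If $d\neq d'$, then $t$ itself lies outside both tables, and $E(t,t)=d\neq d'=E(t,b)$.
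\end{proof}

\section{Raising and lowering}\label{raising}

To perturb a name, we must also move all the names built from it. The following maps keep track of this.

\begin{Def}
A \emph{raising} is a bijection $f:S\to S'$ between closed sets which is the identity on $A$ and satisfies, for every $t\in S$:
\begin{itemize}
\item if $t$ has description $(d,o)$, then $ft$ has description $(d,o\circ f^{-1})$;
\item if $t$ has description $(\varphi,\bar p,o)$, then $ft$ has a description $(\varphi,f\bar p,o')$, where $\dom o'=f[\dom o]$ and $o(x)\sq o'(fx)$ for all $x\in\dom o$.
\end{itemize}
A \emph{lowering} is defined in the same way, with $\sqsupseteq$ in place of $\sq$.
\end{Def}

The lowerings are precisely the inverses of the raisings. The identity on a closed set is of both kinds.

\begin{Lem}\label{extend}
Let $f:S\to S'$ be a raising and $y\in N$. Then $f$ extends to a raising with $y$ in its domain. If $S'$ is separated, the extension can be chosen with separated range. The same holds for lowerings.
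\end{Lem}

\begin{proof}
Well-order $\cl(y)\setminus S$ so that ranks do not decrease, and add its elements to the domain one at a time, taking unions at limits. All the sets involved have size at most $\kappa$. It thus suffices to add a single name $t\notin S$ whose constituents lie in $S$.

Suppose $t$ is rigid, with description $(d,o)$. Then $(d,o\circ f^{-1})$ is a rigid description, and belongs to some name $t'$. If $t'$ were $fs$ for some $s\in S$, then $s$ would have description $(d,o)$, giving $s=t$. Hence $t'\notin S'$; in particular, $t'$ is not a ground name. Send $t$ to $t'$. Lemma \ref{add}(2) shows that separatedness is preserved.

Suppose $t$ is flexible, with description $(\varphi,\bar p,o)$. Split $\gap(o)$ into two sets $U,V$ of size $\kappa$. For each $Z\subseteq U$, obtain $o_Z$ from $o$ by strictly increasing the values at the points of $Z$. These are $2^\kappa$ distinct functions. They are flexible, since $\df(o)\subseteq\df(o_Z)$ and $V\subseteq\gap(o_Z)$. As $|S'|\leq\kappa$, we can choose $Z$ so that $o'=o_Z\circ f^{-1}$ is not a restriction of $E(\cdot,b)$ for any $b\in S'$.

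Let $t'$ be the name with description $(\varphi,f\bar p,o')$. Its extension agrees with $o'$ on $\dom o'\subseteq S'$. Hence $t'\notin S'$, and Lemma \ref{add}(1) applies if $S'$ is separated. Send $t$ to $t'$.

For a lowering, split $\df(o)$ instead, and replace the values on $Z$ by $*$. Then $V\subseteq\df(o_Z)$ and $\gap(o)\subseteq\gap(o_Z)$, and the rest of the argument is unchanged.
\end{proof}

\begin{Lem}\label{mono}
If $f$ is a raising, $\varphi\in\LT$, and $\bar a$ is in $\dom f$, then $\val{\varphi(\bar a)}\sq\val{\varphi(f\bar a)}$.
\end{Lem}

\begin{proof}
Lemma \ref{extend}, applied to raisings and to their inverses, shows that the raisings form a back-and-forth family. By Lemma \ref{baf} it suffices to prove, by induction on $\alpha$, that
$$E_\alpha(x,t)\sq E_\alpha(fx,ft)\qquad\text{for all raisings $f$ and all }x,t\in\dom f.$$
Stage $0$ and limit stages are clear. At stage $\alpha+1$, note that $x$ is in the domain of the table of $t$ iff $fx$ is in the domain of the table of $ft$. So the same clause of \eqref{rec} applies on both sides. For the first two clauses, the inequality follows from the definition of a raising. For the third, it follows from the induction hypothesis and Lemma \ref{baf}.
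\end{proof}

\begin{Cor}\label{witness}
Let $S$ be separated, $\varphi(x,\bar z)\in\LT$, $\bar p$ in $S$, and $y\in N$. There are a separated $S'\supseteq S$ and $y'\in S'$ such that
$$\val{\varphi(y,\bar p)}\sq\val{\varphi(y',\bar p)},$$
and $y'\notin S$ if $y\notin S$. The same holds with $\sqsupseteq$ in place of $\sq$.
\end{Cor}

\begin{proof}
Extend $\mathrm{id}_S$ to a raising, respectively a lowering, $f$ with $y\in\dom f$ and separated range $S'$. Let $y'=fy$, and apply Lemma \ref{mono} to $f$, respectively $f^{-1}$.
\end{proof}

\section{Sets with few gaps}\label{total}

A set with too few gaps cannot be raised in enough ways, so it needs a rigid name. But rigid names only describe sets that are constant outside a closed set. In this section we prove that no others are required.

\begin{Thm}\label{constant}
Let $S$ be closed, $\varphi(x,\bar y)\in\LT$, and $\bar p$ in $S$. If $\val{\varphi(x,\bar p)}$ is maximal for all $x\in N\setminus S$, then it is constant on $N\setminus S$.
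\end{Thm}

This is trivial if $T$ has a greatest element, as $\Two$ and $\Four$ do. For $\Tn$ and $\Tb$ it is essential. We will compare an arbitrary name with names that carry almost no information.

For $c\in N$ and maximal $\varepsilon\in T$, let $[c,\varepsilon]$ be the name with description $(*,\{(c,\varepsilon)\})$. We call it a \emph{probe} with \emph{base} $c$ and \emph{sign} $\varepsilon$. At every stage $\alpha$,
\begin{equation}\label{probe}
E_\alpha(c,[c,\varepsilon])\sq\varepsilon,\qquad E_\alpha(x,[c,\varepsilon])=*\quad\text{for }x\neq c.
\end{equation}
For closed $S$, an \emph{$S$-probe} is a probe whose base is outside $S$. An $S$-probe is itself outside $S$. It is not a ground name, and so differs from its base. Since $|N|>\kappa$, there are $S$-probes of every sign.

\begin{Def}
Let $\varepsilon$ be maximal. A name $x$ is \emph{$\varepsilon$-safe} at stage $\alpha$ if $E_\alpha(g,x)\sq\varepsilon$ for every $\cl(x)$-probe $g$, of any sign.

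The stage $\alpha$ is \emph{tame} if
$$E_\alpha(x,b)\cp E_\alpha(g,b)$$
whenever $b\in N$, $\varepsilon$ is maximal, $x\notin\cl(b)$ is $\varepsilon$-safe at stage $\alpha$, and $g$ is a $\cl(b)$-probe of sign $\varepsilon$.
\end{Def}

\begin{Lem}\label{safe}
At every stage, every probe is $\varepsilon$-safe for every maximal $\varepsilon$. At a tame stage, every name is $\varepsilon$-safe for some maximal $\varepsilon$.
\end{Lem}

\begin{proof}
If $x$ is a probe, its base lies in $\cl(x)$ and so is not a $\cl(x)$-probe. The first claim now follows from \eqref{probe}.

Let $\alpha$ be tame and $b\in N$. By the first claim and tameness, the values $E_\alpha(g,b)$, for $g$ a $\cl(b)$-probe, are pairwise compatible. By Definition \ref{space} they have an upper bound, which we may take to be maximal.
\end{proof}

\begin{Lem}\label{game}
Let $\alpha$ be tame, $S$ closed, and $\bar p$ in $S$. Let $x\notin S$ be $\varepsilon$-safe at stage $\alpha$, and let $g$ be an $S$-probe of sign $\varepsilon$. Then, for every $\varphi\in\LT$,
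$$\val{\varphi(x,\bar p)}_{E_\alpha}\cp\val{\varphi(g,\bar p)}_{E_\alpha}.$$
\end{Lem}

\begin{proof}
Safety refers to stage $\alpha$ throughout. Call a pair $(a,a')$ \emph{good} if either
\begin{itemize}
\item $a=a'\in S$, or
\item $a,a'\notin S$ and, for some maximal $\delta$, one of them is an $S$-probe of sign $\delta$ and the other is $\delta$-safe.
\end{itemize}
If $(a,a')$ is good and $s\in S$, then
\begin{equation}\label{good}
E_\alpha(a,s)\cp E_\alpha(a',s)\qquad\text{and}\qquad E_\alpha(s,a)\cp E_\alpha(s,a').
\end{equation}
This is trivial for pairs of the first kind. For pairs of the second kind, the first relation follows from tameness, because $\cl(s)\subseteq S$. The second holds because an $S$-probe has value $*$ at $s$.

Let $\F$ consist of the finite partial injections $f$ that are made up of good pairs and satisfy $E_\alpha(a,b)\cp E_\alpha(fa,fb)$ for all $a,b\in\dom f$. By \eqref{good} and $E_\alpha(g,g)=*$, the map that fixes $\bar p$ and sends $x$ to $g$ belongs to $\F$. By Lemma \ref{baf}, it remains to show that $\F$ is a back-and-forth family. Since $\F$ is closed under inverses, we need only extend a given $f\in\F$ to a given $a\notin\dom f$.

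If $a\in S$, add the pair $(a,a)$. The result is injective, since elements of $S$ are only paired with themselves. It lies in $\F$ by \eqref{good}.

Suppose $a\notin S$. By Lemma \ref{safe}, $a$ is $\eta$-safe for some maximal $\eta$. Take a closed set $S_1\supseteq S\cup\dom f\cup\ran f$, and let $a'$ be an $S_1$-probe of sign $\eta$. Then $(a,a')$ is good and $a'\notin\ran f$. Moreover, $E_\alpha(b',a')=*$ for all $b'\in\ran f\cup\{a'\}$, and $*$ is compatible with everything. So we only have to compare $E_\alpha(a,b)$ with $E_\alpha(a',b')$ for $(b,b')\in f$. There are three cases.
\begin{itemize}
\item If $b=b'\in S$, use \eqref{good}.
\item If $b'$ is a probe, its base lies in $S_1$ and so differs from $a'$. Hence $E_\alpha(a',b')=*$.
\item Otherwise $b$ is a probe of some sign $\delta$, and $b'$ is $\delta$-safe. Then $E_\alpha(a,b)\sq\delta$ by \eqref{probe}. Also $E_\alpha(a',b')\sq\delta$, because $a'$ is a $\cl(b')$-probe.
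\end{itemize}
In each case the two values are compatible, so $f\cup\{(a,a')\}\in\F$.
\end{proof}

\begin{Lem}\label{tame}
Every stage is tame.
\end{Lem}

\begin{proof}
We use induction, noting that a name which is $\varepsilon$-safe at some stage is $\varepsilon$-safe at all earlier stages. Stage $0$ is trivially tame. At a limit stage, any two values of the membership function are already attained together at an earlier stage, so tameness is inherited.

At stage $\alpha+1$, let $b,x,g$ be as in the definition of tameness. Both $x$ and $g$ lie outside $\cl(b)$, hence outside the table of $b$. If $b$ has description $(d,o)$, both values are $d$. If $b$ has description $(\varphi,\bar p,o)$, they are $\val{\varphi(x,\bar p)}_{E_\alpha}$ and $\val{\varphi(g,\bar p)}_{E_\alpha}$. These are compatible by Lemma \ref{game}, with $S=\cl(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
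Work at a stage $\alpha$ with $E_\alpha=E$, and put $F(x)=\val{\varphi(x,\bar p)}$. By Lemmas \ref{safe}--\ref{tame}, the values of $F$ at any two $S$-probes are compatible, and the value at any $x\notin S$ is compatible with the value at some $S$-probe. All these values are maximal, so they are equal.
\end{proof}

\section{An extensional model}\label{model}

We now select the substructure. The next lemma says that a comprehension axiom can always be satisfied, once and for all, without losing separatedness.

\begin{Lem}\label{step}
Let $S$ be separated and $F:N\to T$. Suppose there are $\varphi\in\LT$ and $\bar p$ in $S$ such that $F(x)=\val{\varphi(x,\bar p)}$ for all $x\notin S$. Then there are a separated $S'\supseteq S$ and $b\in S'$ such that $E(\cdot,b)$ agrees with $F$ on every separated superset of $S'$.
\end{Lem}

\begin{proof}
The hypothesis is preserved when $S$ is enlarged. We first enlarge it so that
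\begin{equation}\label{dich}
\df(F)\subseteq S\ \text{ or }\ |\df(F)\cap S|=\kappa,\qquad\text{and}\qquad
\gap(F)\subseteq S\ \text{ or }\ |\gap(F)\cap S|=\kappa.
\end{equation}
If there is $y\in\df(F)\setminus S$, Corollary \ref{witness} gives a separated superset of $S$ containing some $y'\notin S$ with $F(y)\sq F(y')$. Thus $y'$ is a new element of $\df(F)$. Repeat this, taking unions at limits, until $\df(F)$ is exhausted or $\kappa$ steps have been made. Then treat $\gap(F)$ in the same way, using the other half of the corollary. This gives \eqref{dich}.

\medskip\noindent\emph{Case 1: $F\till S$ is not flexible.}
By \eqref{dich}, one of $\df(F)$ and $\gap(F)$ is a subset of $S$ of size less than $\kappa$. If it is $\df(F)$, then $F$ has the constant value $d=*$ outside $S$. If it is $\gap(F)$, then $F$ has a constant maximal value $d$ outside $S$, by Theorem \ref{constant}. Either way,
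$$\bigl(d,\;F\till\{x:F(x)\neq d\}\bigr)$$
is a rigid description over $S$. The name $b$ with this description has extension $F$. Either $b\in S$, or $S\cup\{b\}$ is separated by Lemma \ref{add}(2).

\medskip\noindent\emph{Case 2: $F\till S$ is flexible.}
Suppose the conclusion fails. Then, for every separated $S'\supseteq S$ and every $b\in S'$, some separated superset of $S'$ contains a point at which $E(\cdot,b)$ and $F$ differ. Apply this successively to all $b\in S$, then to all elements of the resulting set, and so on for $\omega$ rounds. The union is a separated set $S^*\supseteq S$ such that
$$E(\cdot,b)\till S^*\neq F\till S^*\qquad\text{for all }b\in S^*.$$
The function $F\till S^*$ is flexible, so there is a name $t$ with description $(\varphi,\bar p,F\till S^*)$. By \eqref{rec}, its extension is $F$ on all of $N$. Hence $t\notin S^*$, and $S^*\cup\{t\}$ is separated by Lemma \ref{add}(1). So the conclusion holds after all, a contradiction.
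\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We build an increasing chain $(S_\xi)_{\xi<\lambda^+}$ of separated sets, with $S_0=A$ and unions at limits. The set $S_{\xi+1}$ is to meet the following requirements.
\begin{itemize}
\item[(W)] For every $\varphi(x,\bar y)\in\LT$, every $\bar p$ in $S_\xi$, and every value $v$ taken by $\val{\varphi(\cdot,\bar p)}$ on $N$, there are $y^-,y^+\in S_{\xi+1}$ with
$$\val{\varphi(y^-,\bar p)}\sq v\sq\val{\varphi(y^+,\bar p)}.$$
\item[(C)] Let $F:N\to T$ either be $\val{\varphi(\cdot,\bar p)}$ with $\bar p$ in $S_\xi$, or be $0$ outside a subset of $S_\xi$ of size at most $\lambda$. Then there is $b\in S_{\xi+1}$ whose extension agrees with $F$ on every separated superset of $S_{\xi+1}$.
\end{itemize}
Each single requirement can be met by enlarging any given separated superset of $S_\xi$. For (W) this is Corollary \ref{witness}. For (C) it is Lemma \ref{step}, using the constant formula $0$ for functions of the second kind. Once met, a requirement stays met in larger separated sets. Since $\kappa^\lambda=\kappa$, there are at most $\kappa$ requirements, so we can meet them one after another and let $S_{\xi+1}$ be the union.

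Let $M=\bigcup_{\xi<\lambda^+}S_\xi$, with the restriction of $E$. It is non-empty by (C), and separated because $\lambda^+\leq\kappa$. So it is an extensional $T$-structure. Property 1 follows from the descriptions of the ground names. Every subset of $M$ of size at most $\lambda$ lies in some $S_\xi$, so (C) gives property 3.

For property 2 it is enough, by (C), to show that every formula with parameters in $M$ has the same value in $M$ as in $N$. We argue by induction, as in the Tarski--Vaught test. Only the quantifier step needs proof. Put
$$X=\{\val{\varphi(y,\bar p)}:y\in M\},\qquad Y=\{\val{\varphi(y,\bar p)}:y\in N\}.$$
By the induction hypothesis, the values of $Qx\,\varphi(x,\bar p)$ in $M$ and in $N$ are $QX$ and $QY$. We have $X\subseteq Y$, and by (W) every element of $Y$ lies between two elements of $X$. Lemma \ref{quant} therefore gives both $QX\sq QY$ and $QY\sq QX$.
\end{proof}

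\section{Consistency and conservativity}\label{consequences}

The solution of the consistency problem is now immediate.

\begin{Thm}\label{nontrivial}
$\NScons$ and $\NScomp$ are non-trivial. In particular, extensional partial set theory is consistent.
\end{Thm}

\begin{proof}
Apply Theorem \ref{main} to $\Tn$ and $\Tb$, and use Lemma \ref{translate}.
\end{proof}

\begin{Remark}
One can formulate partial set theory with other falsity conditions for equality. For instance, $a=b$ might be false whenever $a$ and $b$ are distinct, or it might never be false. Extensionality then says just that sets with the same positive and negative members are identical. These two readings are given by $I_{1,0}$ and $I_{1,\nn}$, so the same structure is a model of the resulting theories. The same goes for any reading of equality definable in $\mathcal{L}_{\Tn}$.
\end{Remark}

\begin{Cor}\label{positive}
In classical logic, extensionality is consistent with comprehension for all formulas built from $x\in y$, $x=y$ and $x\neq y$ by $\land,\lor,\forall,\exists$. Every extensional structure has an end extension satisfying this theory.
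\end{Cor}

\begin{proof}
Apply Theorem \ref{main} to $\Two$. Equality is $I_{1,0}$ and inequality is $I_{0,1}$.
\end{proof}

We next combine naive sets with ordinary ones. Add a constant $w$ to the language. Let $\sigma^w$ be the result of replacing $\forall x\,\psi$ by $\forall x\,(x\in w\to\psi)$, and $\exists x\,\psi$ by $\exists x\,(x\in w\land\psi)$, throughout $\sigma$.

\begin{Def}
For a $\BS$-theory $\Gamma$ in the language of set theory, $\NS[\Gamma]$ consists of $\NS$ and the following axioms:
\begin{enumerate}
\item $w$ is non-empty and classical: $\exists x\,(x\in w)$ and $\forall x\,(x\notin w\leftrightarrow\lnot(x\in w))$;
\item $w$ is transitive: $\forall x\forall y\,\bigl((x\in w\land(y\in x\lor\lnot(y\notin x)))\to y\in w\bigr)$;
\item $\forall\bar p\,\exists y\,\forall x\,(x\in y\Leftrightarrow x\in w\land\varphi(x,\bar p))$ for \emph{every} formula $\varphi$ in which $y$ is not free;
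\item $\sigma^w$ for every $\sigma\in\Gamma$.
\end{enumerate}
The theories $\NScons[\Gamma]$ and $\NScomp[\Gamma]$ are defined analogously.
\end{Def}

\begin{Thm}\label{conservative}
Suppose $\Gamma$ proves Extensionality. For every sentence $\sigma$ in the language of set theory,
$$\NS[\Gamma]\vdash\sigma^w\qquad\text{iff}\qquad\Gamma\vdash\sigma.$$
If $\Gamma$ proves $\forall x\forall y\,\lnot(x\in y\land x\notin y)$, the same holds for $\NScons[\Gamma]$. If $\Gamma$ proves $\forall x\forall y\,(x\in y\lor x\notin y)$, it holds for $\NScomp[\Gamma]$.
\end{Thm}

\begin{proof}
In a model of axiom 1, the value of $\sigma^w$ is the value of $\sigma$ in the T/F-substructure on the members of $w$. This gives the implication from right to left.

Conversely, let $A$ be a model of $\Gamma$ in which $\sigma$ is not true. It is an extensional $T$-structure, where $T$ is $\Four$, $\Tn$ or $\Tb$ according to the case. Apply Theorem \ref{main} with $\lambda\geq|A|$. By Lemma \ref{translate}, the resulting $M$ is a model of the relevant version of $\NS$. Interpret $w$ by the element whose extension is $1$ on $A$ and $0$ elsewhere.

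Axioms 1 and 2 are clear. In each of the three cases all $\BS$-formulas take values in $T$, so the small sets property gives axiom 3. For $a,b\in A$, any witness to the truth of $\Delta(a,b)$ is a positive member of $a$ or $b$, and hence lies in $A$. Thus $=^-$ is the same relation on $A$ whether it is computed in $A$ or in $M$, and $A$ is a T/F-substructure of $M$. So axiom 4 holds, and $\sigma^w$ is not true.
\end{proof}

In particular, $\NS[\BZFC]$ is conservative over $\BZFC$. We can also regard $\ZFC$ as the $\BS$-theory consisting of $\PZFC$ and the statement that all sets are classical \cite[Section 5]{KO}. Then $\NScons[\ZFC]$ is conservative over $\ZFC$. This theory has a universal set, complements and a Russell set, it satisfies extensionality, and it contains all of classical mathematics inside $w$. Its models have no true contradictions.

\section{The limits of comprehension}\label{limits}

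Theorem \ref{main} admits every monotone connective. It could not admit any other.

\begin{Thm}\label{maximal}
Let $T$ be a value space and $g:T^k\to T$. There is a $T$-structure satisfying comprehension for $\LT$ enlarged by the connective $g$ if and only if $g$ is monotone.
\end{Thm}

\begin{proof}
One direction is Theorem \ref{main}. Suppose $g$ is not monotone. Fixing all but one of its arguments suitably, we obtain a unary $h$ and $u\sq v$ with $h(u)\not\sq h(v)$. Fix $m\neq*$, and define
$$i(z)=\begin{cases}u&\text{if }z=*,\\v&\text{otherwise,}\end{cases}\qquad\qquad
j(z)=\begin{cases}*&\text{if }z\sq h(v),\\m&\text{otherwise.}\end{cases}$$
Both functions are monotone. The composite $j\circ h\circ i$ sends $*$ to $m$ and everything else to $*$, so it has no fixed point. But if $r$ were the set defined by $j(h(i(x\in x)))$, then $E(r,r)$ would be a fixed point.
\end{proof}

\begin{Remark}
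Abstraction terms cannot be allowed inside the defining formulas either. This is Gilmore's argument \cite{Gilmore} in our notation. With $m\neq*$, consider
$$r=\bigl\{x:I_{m,*}\bigl(\{y:x\in x\},\{y:*\}\bigr)\bigr\}.$$
By extensionality, $E(r,r)$ is $m$ if it is $*$, and is $*$ otherwise.
\end{Remark}

Finally, topological positive set theories allow restricted quantifiers in their comprehension schemes \cite{FH}. Following Oddsson \cite{Oddsson}, write $\exists z\in x\,\varphi$ for $\no\forall z\,(z\in x\to\no\varphi)$. In partial set theory this quantifier is already too strong, even without $\doteq$.

\begin{Thm}
$\NScons$ becomes trivial if one adds $\forall u\,\exists s\,\forall y\,\bigl(y\in s\Leftrightarrow\exists z\in u\,(z=y)\bigr)$.
\end{Thm}

\begin{proof}
Let $r=\{x:x\notin x\}$, and let $s$ be given by the new axiom for $u=r$. Then $y\in s$ is true iff $y\in r$ is true, and $y\notin s$ is true iff $z\neq y$ is true for all $z\in^+r$. If $z\in^+r$, then $z\in^+s$ and $z\in^-z$, so $z\neq s$ is true by Extensionality. Hence $s\in^-s$. It follows that $s\in^+r$, and so $s\in^+s$. This is excluded in $\NScons$.
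\end{proof}

\section{Future Work}

\begin{enumerate}
\item \textbf{Proof-theoretic strength.} Our proof uses an inductive definition over an uncountable set of names. Can the consistency of $\NScons$ be proved in Peano arithmetic?

\item \textbf{Canonical models.} The structure $M$ depends on many choices, whereas $\BZFC$ has a canonical model and is bi-interpretable with $\ZFC$ \cite{KO}. Is there a natural extension of $\NS[\BZFC]$ with a similarly canonical model?

\item \textbf{Conditionals.} Theorem \ref{maximal} concerns truth functions on the given value space. It leaves room for conditionals that are not truth-functional. It would be interesting to know whether such a conditional can be added to the defining formulas while keeping both extensionality and two-valued identity.
\end{enumerate}

\end{document}
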